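# Exact stability thresholds for trapped solutions of a generalized derivative nonlinear Schrödinger equation in Scarf II and other single-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the exact trapped solutions of the generalized derivative nonlinear Schrödinger equation in a real attractive Scarf II potential are orbitally stable. When the nonlinearity parameter satisfies $\kappa\le1$, all of them are. For every $\kappa>1$ we obtain an explicit equation for the critical depth of the well, and prove stability above this depth and instability at and below it. Derrick's theorem and the collective coordinate method both underestimate the critical depth. For a general symmetric single well we prove that the nodeless solutions are stable at all frequencies if $\kappa\le1$, and change stability at exactly one frequency if $\kappa\ge(3+\sqrt{13})/4$. We also replace the numerical step in the stability theory of the free solitary waves by a proof.

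*Keywords*: exact solutions, orbital stability, Scarf II potential, Vakhitov–Kolokolov criterion.

## 1. Introduction

The derivative nonlinear Schrödinger equation of Kaup and Newell [1] models Alfvén waves and short optical pulses. It is gauge equivalent to the case $\kappa=1$, $V=0$ of
$$i\psi_t+\psi_{xx}+i|\psi|^{2\kappa}\psi_x+V(x)\psi=0,\qquad \kappa>0.\tag{1.1}$$
Following Khare, Cooper and Dawson [2], we call (1.1) the cDNLS equation and put $\gamma=1/\kappa$.

For $V=0$ there are solitary waves of frequency $\omega$ and speed $c$. Colin and Ohta [3] proved their stability for $\kappa=1$ and $c^2<4\omega$. Liu, Simpson and Sulem [4] reduced the problem at general $\kappa$ to the sign of one function, which for $\kappa<2$ they found numerically. The borderline speed was treated in [5, 6, 7], and the endpoint $c=2\sqrt\omega$ in [8, 9, 10].

Less is known when a potential is present. Chen and Yan [11] studied the Scarf II potential numerically at $\kappa=1$. For $V=V_0\,\mathrm{sech}^2x$ and arbitrary $\kappa$, the exact solutions
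$$\psi=\big[(\gamma+1)\sqrt{1-\zeta}\;\mathrm{sech}\,x\big]^{\gamma/2}\exp\Big[\frac{i\gamma^2t}{4}-i\gamma\sqrt{1-\zeta}\,\tan^{-1}\tanh\frac x2\Big],\qquad \zeta=\frac{4V_0}{\gamma(\gamma+2)}\in(0,1),\tag{1.2}$$
were found in [2]. Their domain of stability was estimated there by Derrick's theorem [12] and by collective coordinates. These methods test finitely many deformations, so they cannot establish stability.

Our main result is that *the solution (1.2) is orbitally stable if and only if*
$$sR(s)<1,\qquad s=(\gamma+2)(1-\zeta),\qquad R(s)=\sum_{k=1}^\infty\frac{(2k)!}{(\gamma+1)_{2k}}\,\frac{4k+\gamma+1}{(\gamma+1)\,[\,2k(2k+\gamma+1)-s\,]},\tag{1.3}$$
where $(a)_n$ is the rising factorial. For $\kappa\le1$ this always holds. For $\kappa>1$ it holds precisely when $\zeta$ exceeds a critical value $\zeta_c\in(0,1)$.

We also treat the nodeless solutions at all other frequencies, in any symmetric single well. The closest earlier work concerns the nonlinear Schrödinger (NLS) equation with nonlinearity $|\psi|^{p-1}\psi$, which has the same stationary problem when $p=4\kappa+1$. For $p\le5$, McLeod, Stuart and Troy [13] proved that the mass increases with the frequency, and Fukaya, Ikeda and Kikuchi [14] extended this to a class of unbounded potentials. For $p>5$, stability is known at small amplitude [15] and instability at high frequency [16]. Whether there is only one transition in between has, to our knowledge, remained open; see [17] for the same question on an interval. We prove that there is only one when $p\ge4+\sqrt{13}$, for both the NLS and the cDNLS equation.

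The plan is as follows. Section 2 sets up the conservation laws and settles the sign problem of [4]. Section 3 studies the mass of the nodeless solutions as a function of frequency, and section 4 shows that this function decides their stability. In section 5 we derive (1.3) and compare it with the approximations of [2].

## 2. The cDNLS equation at arbitrary nonlinearity parameter $\kappa$

### 2.1. Conservation laws

Let $V$ be real and bounded. We write $(v,w)=\mathrm{Re}\int v\bar w\,dx$, and $\|\cdot\|$ for the $H^1$ norm. The mass and energy are
$$M=\int|\psi|^2dx,\qquad E=\int\Big\{|\psi_x|^2-V|\psi|^2+\frac{|\psi|^{2\kappa}}{\kappa+1}\,\mathrm{Im}(\bar\psi\psi_x)\Big\}dx,$$
and (1.1) reads $\psi_t=-\frac i2E'(\psi)$.

By a *solution* we mean a function $\psi\in C([0,T);L^2)$, bounded in $H^1$ on compact time intervals, which satisfies (1.1) in $H^{-1}$, conserves $M$, and obeys $E[\psi(t)]\le E[\psi(0)]$. We take it to be maximal, so that either $T=\infty$ or $\|\psi(t)\|$ is unbounded. Appendix B shows that all $H^1$ data have such a solution. Our statements about trapped waves hold for every solution, so uniqueness is not needed.

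A trapped wave $e^{i\omega t}\phi$ is *orbitally stable* if for every $\epsilon>0$, all solutions starting close enough to $\phi$ in $H^1$ are global and satisfy $\inf_\theta\|\psi(t)-e^{i\theta}\phi\|<\epsilon$ for all $t$. Otherwise it is unstable.

Consider the gauge transformation
$$\mathcal G(\Psi)=\Psi e^{-i\Theta},\qquad \Theta(x)=\frac1{2(\kappa+1)}\int_0^x|\Psi|^{2\kappa}dy .$$
It preserves the modulus and, by dominated convergence, is a homeomorphism of $H^1$. Completing the square gives
$$E[\mathcal G(\Psi)]=\mathcal E[\Psi]\equiv\int\Big\{|\Psi_x|^2-V|\Psi|^2-\frac{2b}{p+1}|\Psi|^{p+1}\Big\}dx,\qquad p=4\kappa+1,\quad b=\frac{2\kappa+1}{4(\kappa+1)^2}.\tag{2.1}$$
So $\mathcal G$ converts the energy, though not the dynamics, into that of the NLS equation. For $V=0$ this device is familiar, and it underlies the form of the Hessian used in [18, 4].

### 2.2. Orbital stability when $V=0$

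Let $\sigma=c/(2\sqrt\omega)\in(-1,1)$, and let $\langle\cdot\rangle$ be the average over $y>0$ with weight $(\cosh y-\sigma)^{-\gamma}$. Define
$$\Delta=(\kappa-1)^2-r^2,\qquad r=\Big\langle\frac{1-\sigma\cosh y}{\cosh y-\sigma}\Big\rangle .\tag{2.2}$$
Up to a positive factor, $\Delta$ is the function of [4]. It is shown there that the solitary wave is stable modulo phase and translation if $\Delta<0$, and unstable if $\Delta>0$. That paper assumes local solvability in $C([0,T);H^1)$, which was proved for $\kappa\ge1$ in [19]. For $1<\kappa<2$ the wave is also unstable if $\Delta=0$ [6, 7].

The derivative of $\tanh(y/2)(\cosh y-\sigma)^{-\gamma}$ integrates to zero. Hence
$$\Big\langle\frac1{1+\cosh y}\Big\rangle=\gamma\Big\langle\frac{\cosh y-1}{\cosh y-\sigma}\Big\rangle=\gamma\,\frac{1-r}{1+\sigma},\qquad\text{that is,}\qquad r=1-\kappa\Big\langle\frac{1+\sigma}{1+\cosh y}\Big\rangle.\tag{2.3}$$
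It follows that $1-\kappa<r<1$, so $\Delta$ has the sign of $\kappa-1-r$. In particular $\Delta<0$ for $\kappa\le1$, and $\Delta>0$ for $\kappa\ge2$.

Now let $1<\kappa<2$. The $\sigma$ derivative of $\langle(1+\cosh y)^{-1}\rangle$ is the covariance of the decreasing functions $(1+\cosh y)^{-1}$ and $\gamma(\cosh y-\sigma)^{-1}$, and is therefore positive. Thus $r$ decreases strictly with $\sigma$. It tends to $1$ as $\sigma\to-1$. It tends to $1-\kappa$ as $\sigma\to1$, because the weight then concentrates at $y=0$. The same covariance argument, applied to (2.2), gives $\partial r/\partial\gamma>0$.

Therefore *$\Delta$ has exactly one zero $\sigma_0(\kappa)$, is negative below it and positive above it, and $\sigma_0$ decreases strictly with $\kappa$.* This supplies the step left to numerical evaluation in [4]. The wave at rest is stable for $\kappa<\kappa_*$, where $\kappa_*$ is the unique root of $(\kappa-1)c_1[\gamma]=c_1[\gamma+1]$, with $c_1$ defined in appendix A. This is the crossover located near $1.528$ in [2].

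## 3. Nodeless solutions in the presence of a real potential

From now on $V\not\equiv0$ is a *single well*: it is even and $C^1$, $V'$ is bounded, $V'\le0$ for $x>0$, and $V\to0$ at infinity. The function $e^{i\omega t}\phi$ with $\phi=\mathcal G(u)$ solves (1.1) when $u>0$ satisfies
$$-u''+(\omega-V)u-bu^p=0.\tag{3.1}$$
Let $-\omega_0<0$ be the lowest eigenvalue of $-\partial_x^2-V$. We use the following result of Jeanjean and Stuart [20] (see also [13, 14]). For each $\omega>\omega_0$, equation (3.1) has a unique positive $H^1$ solution. It is even, with $u'<0$ for $x>0$. These are all the positive solutions, and they form a continuous curve bifurcating from zero at $\omega_0$. We write $M(\omega)$ for their mass.

### 3.1. The linearized problem

Put
$$\rho=u^2,\qquad h=-u'/u,\qquad U=(p-1)bu^{p-1},\qquad \mathcal D=\rho^{-1}\partial_x\,\rho\,\partial_x,$$
so that $\rho'=-2h\rho$ and $U'=-(p-1)hU$. The operators $L_-=-\partial_x^2+\omega-V-bu^{p-1}$ and $L_+=L_--U$ satisfy
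$$L_-(ug)=-u\,\mathcal Dg,\qquad L_+(ug)=-u\,(\mathcal D+U)g .$$
Thus $L_-\ge0$, with kernel spanned by $u$.

Differentiating (3.1) gives $L_+(-u')=-V'u\ge0$ for $x>0$. Suppose the Dirichlet problem for $L_+$ on $x>0$ had a lowest eigenvalue $\lambda\le0$, with eigenfunction $e>0$. Then $\lambda\int(-u')e=\int(-V')ue>0$, which is impossible. Hence
$$(L_+z,z)>0\quad\text{for all }z\in H^1\setminus\{0\}\text{ with }z(0)=0.\tag{3.2}$$
Since $(L_+u,u)<0$, the operator $L_+$ has exactly one negative eigenvalue and no kernel. By the implicit function theorem $u$ is $C^1$ in $\omega$, and $C^2$ when $\kappa>1$.

Write $\partial_\omega u=uf$ and $q=-f'$. Then $L_+\partial_\omega u=-u$ becomes
$$(\mathcal D+U)f=1,\qquad\text{or}\qquad(\rho q)'=\rho\,(Uf-1).\tag{3.3}$$
In the rest of this section integrals run over $x>0$. Differentiating (3.1) twice in $\omega$ and pairing with $\partial_\omega u$ gives the second of the formulas
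$$M'=4\int\rho f,\qquad M''=4\Big[3\int\rho f^2-p\int\rho Uf^3\Big].\tag{3.4}$$
As $x\to\infty$, the usual comparison estimates give $h\to\sqrt\omega$ and $f=O(e^{\epsilon x})$ for every $\epsilon>0$. Hence $q=\rho^{-1}\int_x^\infty\rho(1-Uf)\to1/(2\sqrt\omega)$. So $f$ decreases linearly at infinity, and all boundary terms below vanish.

We need two pointwise inequalities for $x>0$:
$$q\ge0,\qquad q'\le\frac{p-1}{p+1}\,Uf .\tag{3.5}$$

To prove the first, suppose $f'(x_1)>0$. Let $x_0\ge0$ be the last zero of $f'$ before $x_1$, and put $k=f(x_0)$. Then $1-kU(x_0)=f''(x_0)\ge0$. Since $U$ is positive and decreasing, $1-kU\ge0$ for all $x\ge x_0$. Let $z=u(f-k)$ on the maximal interval $I=(x_0,x_2)$ where $f>k$, and $z=0$ elsewhere. Then
$$(L_+z,z)=-\int_I\rho\,(f-k)(1-kU)\le0,$$
which contradicts (3.2).

To prove the second, introduce
$$H=u'^2+(V-\omega)u^2+\frac{2b}{p+1}u^{p+1}=\rho\Big(h'-\frac U{p+1}\Big).\tag{3.6}$$
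Since $H'=V'\rho\le0$ and $H(\infty)=0$, we have $H\ge0$. By (3.3),
$$B\equiv\frac{p-1}{p+1}Uf-q'=1-2hq-\frac{2Uf}{p+1},$$
and differentiating the last expression gives $(\rho B)'=-2qH\le0$. Since $\rho B\to0$ at infinity, $B\ge0$.

### 3.2. Turning points of the mass

Suppose $M'(\omega)=0$, and let $F(x)=\int_0^x\rho f$. The function $f$ decreases to $-\infty$ and $F(\infty)=0$, so $F>0$ for $x>0$.

We first show that this forces $\kappa>1$. This is the result of [13], and we include a short derivation. From $(\mathcal D+U)h=V'$ and (3.1),
$$(\mathcal D+U)\Big(\frac1{2\kappa}-xh\Big)=2\omega-2V-xV' .$$
Pairing with $\rho f$ and using (3.3) gives
$$\frac{1-\kappa}{2\kappa}\int\rho=\int V'\,(2F-x\rho f).\tag{3.7}$$
If $f(x)\ge0$, then $\rho f$ is nonincreasing on $[0,x]$, so $F\ge x\rho f$. If $f(x)<0$ the same inequality is obvious. The right side of (3.7) is therefore negative, and $\kappa>1$. Since $M\to0$ as $\omega\to\omega_0$, we conclude that
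$$M'(\omega)>0\quad\text{for all }\omega>\omega_0\quad\text{when }\kappa\le1.\tag{3.8}$$

Next we estimate $M''$ at a turning point. Multiply (3.3) by $f^2$, integrate by parts twice, and use (3.5):
$$\int\rho Uf^3-\int\rho f^2=2\int\rho fq^2=-4\int Fqq'\ \ge\ -4\,\frac{p-1}{p+1}\int FUfq .$$
On the other hand, since $\rho f=F'$ and $U'<0$,
$$\int\rho Uf^3=-\int FU'f^2+2\int FUfq\ >\ 2\int FUfq .$$
Together these give
$$0<\int\rho f^2<\frac{3p-1}{p+1}\int\rho Uf^3 .\tag{3.9}$$
By (3.4), $M''<0$ whenever $p(p+1)\ge3(3p-1)$. This means $p\ge4+\sqrt{13}$, or
$$\kappa\ge\kappa_1=\tfrac14(3+\sqrt{13})=1.651\ldots$$
In this range every turning point is a strict maximum, so there is at most one.

At least one turning point exists for each $\kappa>1$. Indeed, multiplying $h'\ge U/(p+1)$ by $2h$ and integrating gives $h^2\ge2[U(0)-U]/(p^2-1)$. Hence
$$M=2\int_0^{u(0)}\frac{u\,du}{h}\le C\,u(0)^{2-2\kappa}.$$
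Also $u''(0)\le0$ gives $bu(0)^{p-1}\ge\omega-V(0)$. So $M\to0$ as $\omega\to\infty$, as well as at $\omega_0$.

Thus *for $\kappa\ge\kappa_1$ and every single well, there is a frequency $\omega_c$ such that $M'>0$ below $\omega_c$, $M'<0$ above it, and $M''(\omega_c)<0$.*

## 4. Variational principle for orbital stability of the trapped solutions

We now show that the Vakhitov–Kolokolov criterion [21] governs the nonlinear dynamics of (1.1). The method is that of Grillakis, Shatah and Strauss [22], and in the marginal case that of [23, 24, 25]. We give the details because those theories assume more about the Cauchy problem and the smoothness of $E$ than we have for all $\kappa$.

Let $S=E+\omega M$ and $\mathcal S=\mathcal E+\omega M$. At $u$, the Hessian of $\mathcal S$ in the direction $z_1+iz_2$ is
$$2(L_+z_1,z_1)+2(L_-z_2,z_2).\tag{4.1}$$
The constraint $(z_1,u)=0$ says that $z_1$ is $L_+$-orthogonal to $\partial_\omega u$, and $(L_+\partial_\omega u,\partial_\omega u)=-M'/2$. Since $L_+$ is invertible with one negative direction, the restriction of (4.1) to $u^\perp$ behaves as follows.

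- If $M'>0$, it is nonnegative, with null space spanned by $iu$.
- If $M'=0$, it is nonnegative, with null space spanned by $iu$ and $\partial_\omega u$.
- If $M'<0$, it has one negative direction, and null space spanned by $iu$.

The form is the sum of a coercive form and a weakly continuous one. It is therefore coercive on every closed subspace on which it is positive definite.

### 4.1. Stability when $M'>0$

In this case $(L_+z,z)+K(u,z)^2$ is coercive on real $z$ for large $K$. Taylor expansion then gives constants $C,r_0>0$ such that
$$\|z\|^2\le C\big\{\mathcal S[u+z]-\mathcal S[u]+K\,(M[u+z]-M[u])^2\big\}\tag{4.2}$$
for all real $z\in H^1$ with $\|z\|_2+\|z\|_\infty\le r_0$.

Let $\psi_n$ be solutions with $\psi_n(0)\to\phi$. By (2.1),
$$\mathcal S[\,|\psi_n(t)|\,]\le S[\psi_n(t)]\le S[\psi_n(0)]\to\mathcal S[u].$$
The function $z=|\psi_n(t)|-u$ is continuous in $t$ with values in $L^2\cap L^\infty$. For large $n$, (4.2) prevents it from reaching the radius $r_0$. Hence $|\psi_n(t)|\to u$ in $H^1$, uniformly in $t$.

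Take any times $t_n$ and put $\Psi_n=\mathcal G^{-1}\psi_n(t_n)$. The energy inequality gives $\limsup\|\Psi_n'\|_2\le\|u'\|_2$. Any weak limit $\Psi$ therefore has $|\Psi|=u>0$ and $\|\Psi'\|_2\le\|u'\|_2$, which forces $\Psi=e^{i\theta}u$ with $\theta$ constant. The norms converge, so the convergence is strong, and $\psi_n(t_n)\to e^{i\theta}\phi$ along a subsequence. As the $t_n$ were arbitrary, the solutions stay uniformly close to the orbit, and are therefore global.

### 4.2. Instability when $M'<0$, or $M'=0$ and $M''\neq0$

By (3.8) we have $\kappa>1$. Then $S$ is $C^3$ on $H^1$, and $\mathcal G$ is a mass-preserving $C^2$ diffeomorphism. So $S''=S''(\phi)$ on $\phi^\perp$ is congruent to (4.1) on $u^\perp$.

We first choose a direction $\chi$ orthogonal to $\phi$ and $i\phi$. If $M'<0$, let $\chi$ be the negative eigenfunction of $S''$ on $\phi^\perp$, so that $S''\chi=\mu\chi+\mu'\phi$ with $\mu<0$. If $M'=0$, put $\mu=0$ and $\chi=\partial_\omega\phi$, adjusting the constant phase along the branch so that $(\chi,i\phi)=0$. Differentiating $S'(\phi)=0$ once and twice in $\omega$ then gives
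$$S''\chi=-2\phi,\qquad S'''(\chi,\chi,\chi)+6\|\chi\|_2^2=M''.\tag{4.3}$$
In both cases $S''$ is coercive on $\{\phi,i\phi,\chi\}^\perp$.

Let $v=\phi+\varepsilon$ have the same mass as $\phi$, with $\varepsilon$ small and $(\varepsilon,i\phi)=0$. Decompose $\varepsilon=\alpha\chi+\beta\phi+z$ orthogonally in $L^2$. Equality of the masses gives $2(\phi,\varepsilon)=-\|\varepsilon\|_2^2$. Hence $\beta=O(\|\varepsilon\|^2)$ and
$$S[v]-S[\phi]=\tfrac12\mu\|\chi\|_2^2\,\alpha^2+\tfrac12(S''z,z)+O(\|\varepsilon\|^3).\tag{4.4}$$
When $z=0$ and $\mu=0$, (4.3) shows more precisely that this difference is $\frac16M''\alpha^3+o(\alpha^3)$. In both cases, then, there are data arbitrarily close to $\phi$ with the same mass and with $S=S[\phi]-\delta$, $\delta>0$.

Suppose a solution with such data stays within a small fixed distance $\epsilon_0$ of the orbit, so that it is global. Put $\theta=\arg\int\psi\bar\phi$ and $v=e^{-i\theta}\psi$. Then $\theta$ is Lipschitz, $(v,i\phi)=0$, and
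$$v_t=-\tfrac i2\,[S'(v)-\Omega v],\qquad \Omega=2(\omega-\dot\theta)=\frac{(S'(v),\phi)}{(v,\phi)} .$$
Since $S[v]\le S[\phi]-\delta$, (4.4) and coercivity give $\|\varepsilon\|\le C|\alpha|$ and $\alpha^2\ge\delta/C$. The continuous function $\alpha(t)$ therefore keeps one sign.

The bounded quantity $\mathcal A(t)=2(v,i\chi)$ obeys
$$\dot{\mathcal A}=-(S'(v),\chi)+\Omega\,\alpha\|\chi\|_2^2 .$$
If $\mu<0$, this gives $\dot{\mathcal A}=-\mu\|\chi\|_2^2\,\alpha+O(\alpha^2)$.

If $\mu=0$, (4.4) gives the stronger estimate $\varepsilon=\alpha\chi+O(|\alpha|^{3/2})$. By (4.3) we then have $\Omega=-2\alpha+o(\alpha)$ and
$$(S'(v),\chi)=\|\varepsilon\|_2^2+\tfrac12\alpha^2S'''(\chi,\chi,\chi)+o(\alpha^2),$$
so that $\dot{\mathcal A}=-\frac12M''\alpha^2+o(\alpha^2)$.

Choose $\epsilon_0$ small, independently of $\delta$. In either case $\dot{\mathcal A}$ has one sign and is bounded away from zero, which is impossible for a bounded function. Every solution with these data must leave the $\epsilon_0$ neighborhood.

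Combining this with section 3, we find that *in any single well, all nodeless solutions are orbitally stable if $\kappa\le1$. If $\kappa\ge\kappa_1$, they are stable for $\omega<\omega_c$ and unstable for $\omega\ge\omega_c$.*

## 5. Stability of the exact solutions in the Scarf II potential

For the solution (1.2),
$$\omega=\frac{\gamma^2}4,\qquad \rho\propto\mathrm{sech}^\gamma x,\qquad U=s\,\mathrm{sech}^2x,\qquad\mathcal D=\partial_x^2-\gamma\tanh x\,\partial_x .$$
At fixed $V_0$ the branch is explicit only at this one frequency. Its slope there can nevertheless be computed.

### 5.1. Slope of the mass

In the variable $y=\tanh x$,
$$\mathcal D=\mathrm{sech}^2x\,\big[(1-y^2)\partial_y^2-(\gamma+2)y\,\partial_y\big].$$
Let $C_n$ be the Gegenbauer polynomials of index $(\gamma+1)/2$, and put $e_n=u\,C_n(\tanh x)$. Then
$$L_+e_n=(\lambda_n-s)\,\mathrm{sech}^2x\;e_n,\qquad\lambda_n=n(n+\gamma+1).$$
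The $e_n$ are orthogonal and complete for the weight $\mathrm{sech}^2x$. They are therefore also an orthogonal basis of $H^1$ for the equivalent inner product defined by $L_-+\mathrm{sech}^2x$. Expanding $\partial_\omega u=-L_+^{-1}u$ in this basis gives
$$\frac{M'}2=\sum_{n\ \mathrm{even}}\frac{(u,e_n)^2}{(s-\lambda_n)\,(\mathrm{sech}^2x\;e_n,e_n)} .$$
With the integrals (A.1) and (A.2) this becomes
$$\frac{M'}{M}=\frac{2(\gamma+1)}{\gamma s}\,\big[1-sR(s)\big],\qquad R(s)=\sum_{k\ge1}\frac{w_k}{\lambda_{2k}-s},\qquad w_k=\frac{(2k)!}{(\gamma+1)_{2k}}\,\frac{4k+\gamma+1}{\gamma+1}.\tag{5.1}$$
The terms are $O(k^{-1-\gamma})$. They are positive, because $s<\lambda_1=\gamma+2<\lambda_2$.

### 5.2. The critical depth

The function $sR(s)$ increases strictly from zero. To find its value at $s=\lambda_1$, that is at $\zeta=0$, observe that
$$f_0=\frac{1-x\tanh x}{\gamma}\qquad\text{satisfies}\qquad\big[\mathcal D+(\gamma+2)\,\mathrm{sech}^2x\big]f_0=1.\tag{5.2}$$
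The expansion over even $n$ remains valid at $\zeta=0$, and $\int_{\mathbb R}\rho f_0=M(\gamma-1)/\gamma^2$. Together with (A.3) this gives
$$R(\lambda_1)=\frac2{\gamma(\gamma+1)(\gamma+2)},\qquad R(0)=\frac1{\gamma(\gamma+1)^2}.\tag{5.3}$$
Thus $sR(s)$ rises to $2/[\gamma(\gamma+1)]$, which exceeds $1$ exactly when $\kappa>1$. For each such $\kappa$, the equation $sR(s)=1$ has exactly one root $\zeta_c\in(0,1)$. We have $M'>0$ for $\zeta>\zeta_c$ and $M'<0$ for $\zeta<\zeta_c$.

The root can be bracketed without summing the series. By the Cauchy–Schwarz inequality $RR''\ge2R'^2$, so $1/R$ is concave and lies above its chord. Also $(\lambda-\lambda_1)/(\lambda-s)$ increases with $\lambda$, so
$$R(s)-R(0)\ge\frac s{\lambda_1}\,\frac{\lambda_2-\lambda_1}{\lambda_2-s}\,\big[R(\lambda_1)-R(0)\big].$$
Inserting (5.3) in these two bounds, we get
$$1+\frac{\gamma(1-\zeta)}{\gamma+2+\big(\gamma+\frac4{\gamma+4}\big)\zeta}\ \le\ \gamma(\gamma+1)^2R(s)\ \le\ 1+\frac{\gamma(1-\zeta)}{\gamma+2+\gamma\zeta}.\tag{5.4}$$
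In particular,
$$0.577<\zeta_c<0.582\quad\text{at }\kappa=2,\qquad 1-\zeta_c=\frac1{2\kappa}+O(\kappa^{-2})\quad\text{as }\kappa\to\infty .\tag{5.5}$$

### 5.3. The marginal case $\zeta=\zeta_c$

It remains to show that $M''<0$ at $\zeta_c$ for every $\kappa>1$, including the range $\kappa<\kappa_1$ where (3.9) is too weak. Integrals again run over $x>0$. Put $\nu=(\gamma+2)\zeta$, so that $s+\nu=\gamma+2$, and let $g=f-f_0$.

Multiply (3.3) by $\rho\,[xf'-\frac12(1+\gamma x\tanh x)f]$ and integrate. The terms in $f'^2$ cancel, and since $\int\rho f=0$ we are left with
$$\int\rho f^2\Big[\frac{\gamma^2}4\mathcal Df_0-\gamma Uf_0\Big]=-\frac{\gamma^2}2\int\rho ff_0 .$$
By (5.2) and $p=1+4/\gamma$, this says
$$\int\rho f^2+2\int\rho ff_0=(ps+\nu)\int\rho\,\mathrm{sech}^2x\,f_0f^2 .$$
Substituting in (3.4) and using $\int\rho fg=-\int Fg'$ gives
$$-\frac{M''}4=\int\rho\,\mathrm{sech}^2x\,f^2\,(ps\,g-\nu f_0)+2\int Fg' .\tag{5.6}$$
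We will show that $g'\ge0$ and $ps\,g>\nu f_0$.

Dividing the first form of (3.3) by $\mathrm{sech}^2x$ and differentiating gives
$$\mathcal Kq\equiv q''+(2-\gamma)\tanh x\;q'+\big[(s-\gamma)\,\mathrm{sech}^2x-2\gamma\tanh^2x\big]q=-2\tanh x .$$
We compare $q$ with
$$q_0=-f_0'=\frac{\tanh x+x\,\mathrm{sech}^2x}\gamma,\qquad q_1=\frac{\tanh x}\gamma .$$
All three functions tend to $1/\gamma$ at infinity. For $x>0$ we have $0<q_0\le2q_1$ and
$$\mathcal Kq_0=-2\tanh x-\nu\,\mathrm{sech}^2x\;q_0,\qquad\mathcal Kq_1=-2\tanh x+s\,\mathrm{sech}^2x\;q_1 .\tag{5.7}$$

The following comparison principle holds: if $z$ is smooth and odd, tends to zero at infinity, and has $\mathcal Kz\le0$ for $x>0$, then $z\ge0$ there. Otherwise $z/q_0$ attains a negative minimum $-m$ on $[0,\infty)$. Then $Z=z+mq_0\ge0$ and $\mathcal KZ\le-2m\tanh x$. At an interior minimum $Z=Z'=0$ and $Z''\ge0$, a contradiction. If the minimum is at $x=0$, then $Z=ax^3+O(x^5)$ with $a\ge0$, and $\mathcal KZ=6ax+O(x^3)$, again a contradiction.

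Taking $z=q_0-q$ gives $g'\ge0$.

Next take $z=q-\tau q_0-(1-\tau)q_1$ with $\tau=s/(s+2\nu)$. By (5.7) and $q_0\le2q_1$ we have $\mathcal Kz\le0$. Hence $\gamma q'(0)\ge1+\tau$. Equation (3.3) gives $sf(0)=1+q'(0)$, so
$$\gamma s\,g(0)\ge\gamma+1+\tau-s=\nu\Big(1-\frac2{s+2\nu}\Big)\ge\frac{\gamma\nu}{\gamma+2}.$$
Since $g$ is nondecreasing, for all $x\ge0$
$$ps\,g\ge\frac{\gamma+4}{\gamma+2}\,\frac\nu\gamma>\frac\nu\gamma\ge\nu f_0 .$$
Thus $M''<0$ by (5.6), and section 4.2 shows that the marginal solution is unstable. This completes the proof of (1.3).

### 5.4. Comparison with Derrick's theorem and collective coordinates

Let $\kappa>1$. The collective coordinates of [2] deform $\phi$ in the directions
$$a_1\big(\tfrac12\phi+x\phi'\big)+a_2\phi'+i(a_3x+a_4x^2)\phi,$$
and Derrick's theorem uses only the first. Under the derivative of $\mathcal G^{-1}$ this deformation becomes
$$a_1\big(\tfrac12u+xu'\big)+a_2u'+iu\,\big[a_1(\kappa-1)\Theta+a_3x+a_4x^2+\mathrm{const}\big].$$
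At $\zeta_c$ the constrained Hessian vanishes only on the span of $iu$ and $\partial_\omega u$. For the deformation to lie in this span, the bracket must be constant. Since $\Theta$ is bounded and not constant, this forces $a_1=a_3=a_4=0$. Then $a_2=0$ as well, because $u'$ is odd and $\partial_\omega u$ is even.

The reduced energy therefore has a nondegenerate minimum at $\zeta_c$, and by continuity on an interval below it. So *for every $\kappa>1$, both approximations predict stability on an interval of depths where the solution is unstable.*

The Derrick threshold of [2] is
$$\zeta_D=\frac{(1-\gamma^2)(\gamma+3)}{\gamma^2(\gamma+2)\,c_2[\gamma]/c_1[\gamma]+(1-\gamma)(\gamma^2+\gamma-1)} .$$
It gives $\zeta_D\approx0.500$ at $\kappa=2$, and $1-\zeta_D=1/\kappa+O(\kappa^{-2})$ at large $\kappa$. By (5.5), the true stable window is asymptotically half as wide.

## 6. Conclusions

We have decided the orbital stability of every exact trapped solution (1.2), including the marginal one. One consequence is that a well need not be stabilizing. For $1<\kappa<\kappa_*$ the free wave at rest is stable modulo phase and translation, while its continuation (1.2) into an arbitrarily shallow well is orbitally unstable. The stability of the free wave relies on momentum conservation, which the well removes.

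For general single wells we obtained the complete stability diagram when $\kappa\le1$ or $\kappa\ge\kappa_1$. Sections 3 to 5.3 also apply to the NLS equation, with $\mathcal G$ replaced by the identity. For $p\ge4+\sqrt{13}$ they give a single stability transition, and exactly two positive standing waves for each mass below $M(\omega_c)$. With $\gamma=4/(p-1)$, condition (1.3) is also the exact threshold for the Pöschl–Teller solutions of [26], where the slope condition was evaluated numerically.

Two questions remain open. For $1<\kappa<\kappa_1$ we have classified all the exact solutions, but have not shown that the full branch at fixed $V$ has only one turning point. Our arguments also rest on energy conservation, so they do not cover the complex Scarf II potential.

## Appendix A. Integrals and sums

As in [2], let $c_1[\gamma]=\int_{\mathbb R}\mathrm{sech}^\gamma x\,dx$ and $c_2[\gamma]=\int_{\mathbb R}x^2\,\mathrm{sech}^\gamma x\,dx$. Then
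$$c_1[\gamma+2]=\frac\gamma{\gamma+1}\,c_1[\gamma],\qquad\frac{c_2[\gamma]}{c_1[\gamma]}=\sum_{n\ge0}\frac2{(\gamma+2n)^2}.$$
The Gegenbauer norm [27] is
$$\int_{\mathbb R}\mathrm{sech}^{\gamma+2}x\;C_n^2(\tanh x)\,dx=c_1[\gamma+2]\,\frac{(\gamma+1)_n}{n!}\,\frac{\gamma+1}{2n+\gamma+1}.\tag{A.1}$$
For $n\ge2$, the difference $C_n-C_{n-2}$ is proportional to the Gegenbauer polynomial of degree $n$ and index $(\gamma-1)/2$, or to the Chebyshev polynomial if $\gamma=1$ [27]. It is thus orthogonal to constants for the measure $(1-y^2)^{\gamma/2-1}dy=\mathrm{sech}^\gamma x\,dx$. Hence
$$\int_{\mathbb R}\mathrm{sech}^\gamma x\;C_{2k}(\tanh x)\,dx=c_1[\gamma].\tag{A.2}$$
Finally, in terms of Euler's beta function, $(\gamma+1)w_k/\lambda_{2k}=\mathrm B(2k,\gamma+1)+\mathrm B(2k+1,\gamma+1)$. Therefore
$$(\gamma+1)R(0)=\sum_{n\ge2}\int_0^1t^{n-1}(1-t)^\gamma\,dt=\frac1{\gamma(\gamma+1)}.\tag{A.3}$$

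## Appendix B. Existence of solutions

We adapt the regularization of Hayashi and Ozawa [19] and the compactness argument of [28, chapter 3]. Let $J=(1-\epsilon\partial_x^2)^{-1}$, and define
$$G_\epsilon[v]=\int k_\epsilon(|v|^2)\,\mathrm{Im}(\bar vv_x)\,dx,\qquad k_\epsilon(a)=\int_0^1(\epsilon+ta)^\kappa dt .$$
Then $G_\epsilon'(v)=-2i(\epsilon+|v|^2)^\kappa v_x$. Replace the nonlinear part $G_0[\psi]$ of $E$ by $G_\epsilon[J\psi]$. The resulting equation has a nonlinearity that is locally Lipschitz on $L^2$, $H^1$ and $H^2$. It therefore has global $H^1$ solutions $\psi_\epsilon$, which conserve the mass and the regularized energy.

Let $K=2\|\psi(0)\|$. On the $H^1$ ball of radius $K$, $G_\epsilon'$ is bounded in $L^2$ uniformly for $\epsilon\le1$. So $G_\epsilon$ is uniformly Lipschitz there for the $L^2$ distance. While $\psi_\epsilon$ stays in this ball, its time derivative is bounded in $H^{-1}$, which gives
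$$\|\psi_\epsilon(t)-\psi_\epsilon(t')\|_2\le C(K)\,|t-t'|^{1/2}.$$
The conservation laws then yield $\|\psi_\epsilon(t)\|^2\le\|\psi(0)\|^2+C(K)\,t^{1/2}$. Hence $\psi_\epsilon$ stays in the ball for a time independent of $\epsilon$, and this time is uniform for data of fixed mass and bounded $H^1$ norm.

By the Arzelà–Ascoli theorem, a subsequence converges at each $t$, weakly in $H^1$ and locally uniformly in $x$. The limit $\psi$ belongs to $C_tL^2$ and solves (1.1). It conserves mass, since
$$\frac{dM}{dt}=-\frac1{\kappa+1}\int\partial_x|\psi|^{2\kappa+2}\,dx=0 .$$
The convergence is therefore strong in $L^2$, so $G_\epsilon[J\psi_\epsilon]\to G_0[\psi]$. Weak lower semicontinuity gives $E[\psi(t)]\le E[\psi(0)]$. Repeating the construction produces a maximal solution.
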